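# A short proof of local TAP convexity and AMP stability in $\mathbb Z_2$-synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Celentano, Fan and Mei proved that for every $\lambda>1$ the TAP free energy of $\mathbb Z_2$-synchronization has a Bayes-optimal local minimizer. They showed that the free energy is strongly convex on a macroscopic ball around it, and that it is a stable fixed point of approximate message passing (AMP). We give a short proof of the full theorem, with explicit convexity and stability constants. The proof uses no Kac–Rice formula, no state evolution theorem and no min–max problem. As a by-product, the basin of attraction of AMP has macroscopic radius for every $\lambda>1$.

## 1. Introduction

### 1.1 The theorem

For $u,v\in\mathbb R^n$ write
$$\langle u,v\rangle=u^\top v/n,\qquad |u|^2=\langle u,u\rangle,\qquad u\otimes v=uv^\top/n .$$
Scalar functions act on vectors coordinatewise. "Whp" means with probability tending to 1 as $n\to\infty$.

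Let $x$ be uniform on $\{\pm1\}^n$. Let $W$ be an independent GOE matrix, with variance $1/n$ off the diagonal and $2/n$ on it. Put
$$Y=\lambda\,x\otimes x+W,\qquad \widehat X=\mathbb E[x\otimes x\mid Y].$$
Let $\mathsf h(s)$ be the entropy of a $\pm1$ variable with mean $s$, and let $b(u)=\lambda^2(1-|u|^2)$. The TAP free energy on $(-1,1)^n$ and the AMP map are
$$F(u)=-\frac\lambda2\langle u,Yu\rangle-\frac1n\sum_i\mathsf h(u_i)-\frac{\lambda^2}4(1-|u|^2)^2,$$
$$T_{\rm AMP}(u,u_-)=\big(\tanh(\lambda Yu-b(u)u_-),\,u\big).$$
We take gradients and Hessians with respect to $\langle\cdot,\cdot\rangle$, so they are $n$ times the Euclidean ones:
$$\nabla F(u)=\operatorname{arctanh}u-\lambda Yu+b(u)u,\qquad \nabla^2F(u)=D(u)+b(u)I-A(u),$$
where
$$D(u)=\operatorname{diag}\Big(\frac1{1-u^2}\Big)\succeq I,\qquad A(u)=\lambda Y+2\lambda^2u\otimes u .$$

For $\lambda>1$, let $q$ be the positive solution of $q=\mathbb E\tanh^2(\lambda^2q+\lambda\sqrt q\,G)$, where $G\sim N(0,1)$. Set
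$$\rho=\lambda\sqrt{1-q}.$$
Section 2 checks that $q$ is well defined and that $\rho<1$.

**Theorem 1.** *Fix $\lambda>1$, $t\in(0,(1-\rho)^2)$ and $r\in(\rho,1)$. There is $\varepsilon>0$ such that for every fixed $\iota>0$, whp $F$ has a critical point and local minimizer $m_\star$ with the following properties.*

*(a) $\|m_\star\otimes m_\star-\widehat X\|_F^2<\iota$. If $\iota\le\varepsilon^2/8$, then $\pm m_\star$ are the only critical points satisfying this inequality.*

*(b) $\nabla^2F(u)\succ tI$ for all $u\in(-1,1)^n$ with $|u-m_\star|^2\le\varepsilon$.*

*(c) The Jacobian of $T_{\rm AMP}$ at $(m_\star,m_\star)$ has spectral radius less than $r$.*

This is the main theorem (Theorem 2.1) of Celentano, Fan and Mei [1], with the factors of $n$ absorbed into the notation. In [1], $t$ and $r$ are unspecified constants.

### 1.2 Previous proofs

Fan, Mei and Montanari [3] proved Bayes optimality of the TAP minimizer for large $\lambda$. The proof for all $\lambda>1$ in [1] combines:

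- two Kac–Rice arguments, with the determinant estimates of [3];
- three Sudakov–Fernique comparisons, each followed by a min–max analysis;
- localization in Wasserstein distance;
- the state evolution of spectrally initialized AMP [4].

The simplest later proof that I know of is Celentano's [2]. It concerns the local minimizer and local convexity, rather than part (c). It replaces Kac–Rice by conditioning on the AMP iterates. From state evolution it derives an asymptotic comparison inequality, which it then reduces to the min–max problem of [1]. Recent work on sampling [5–8] quotes or adapts these arguments.

### 1.3 What is new

Existence, uniqueness, convexity and stability all follow from one two-sided inequality, valid on a ball (Proposition 4):
$$\pm A(u)\preceq\rho\,(D(u)+I)+\text{a small error}.$$
Two things make its proof short.

1. **An explicit certificate replaces the min–max problems.** For each sign we complete one square, and Lemma 2 computes the remainder. The point $u$ then enters only through the Lipschitz weight $1-u^2$. Uniformity over the ball therefore costs one use of Cauchy–Schwarz.
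2. **The noise is built from the solution.** We first sample an approximate TAP solution from $n$ independent Brownian motions, and then assemble an exact GOE matrix around it. Every empirical average we need is an average of i.i.d. variables. The law of large numbers replaces state evolution and the Wasserstein estimates.

The explicit ranges of $t$ and $r$ also appear to be new, as does Theorem 5 on the convergence of AMP.

Several ideas are borrowed.

- The decomposition of a Gaussian matrix along Gram–Schmidt vectors of the iterates is Bolthausen's [9]; see also [10, 11]. We run it in reverse.
- Applying Sudakov–Fernique to the remaining block, and the resulting vector $G$ in Section 4, come from [2].
- The link between (c) and the two signs of $A$, and the bound $\rho<1$, come from [1].
- The use of vanishing side information comes from [12].

### 1.4 Results used without proof

**(T1)** $\|W\|_{\rm op}\le3$ whp.

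**(T2)** Let $X,X'$ be continuous Gaussian processes on a separable index set, a.s. bounded above and with equal means. If $\mathbb E(X_a-X_{a'})^2\le\mathbb E(X'_a-X'_{a'})^2$ for all $a,a'$, then $\mathbb E\sup X\le\mathbb E\sup X'$ (Sudakov–Fernique [13, Theorem 2.2.3]). Also $\operatorname{Var}(\sup X)\le\sup_a\operatorname{Var}X_a$, by the Gaussian Poincaré inequality.

**(T3)** For a bounded random vector $U$ and an independent standard Gaussian vector $N$, the derivative $\frac{d}{d\nu}I(U;\sqrt\nu\,U+N)$ equals half the minimum mean square error for $U$ (the I-MMSE identity [14]).

**(T4)** For every $\lambda>1$, $\mathbb E\|x\otimes x-\widehat X\|_F^2\to1-q^2$ ([12]; see also [15]).

The Bayes risk formula (T4) is also an input in [1]. We use (T3) and (T4) only to compare with $\widehat X$.

**Conventions.** The constants $C$, $c$ and those in $O(\cdot)$ depend only on $\lambda$. We write $o(1)$ for a scalar, vector or matrix whose norm tends to 0 in probability as $n\to\infty$, with all other parameters fixed. The norm is $|\cdot|$ for vectors and the operator norm for matrices.

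## 2. Scalar computations

Let $Z_\gamma=\gamma+B_\gamma$ be Brownian motion with unit drift. Put $M_\gamma=\tanh Z_\gamma$ and $f(\gamma)=\mathbb EM_\gamma^2$.

The law of $(Z_s)_{s\le\gamma}$ has density $e^{Z_\gamma-\gamma/2}$ with respect to Wiener measure, which is symmetric. The function $e^z(1-\tanh z)=1/\cosh z$ is even. This gives the Nishimori identity
$$\mathbb E\varphi=\mathbb E[\varphi M_\gamma]\quad\text{for every odd integrable function $\varphi$ of }(Z_s)_{s\le\gamma}.\tag{1}$$
In particular,
$$\mathbb EM_\gamma=f(\gamma),\qquad \mathbb E[M_sM_\gamma]=f(s)\quad(s\le\gamma).\tag{2}$$

Fix $\gamma>0$, drop the subscript, and put $w=1-M^2$. By (1) we may define
$$\beta=\mathbb E[wM]=\mathbb E[wM^2]>0,\qquad \kappa=\mathbb Ew^2=\mathbb E[w(1-M)]>0 .$$
Then
$$\kappa+\beta=\mathbb Ew=1-f,\qquad \mathbb E[wM(1-M)]=0,\qquad \mathbb E[w(1-M)^2]=\kappa.\tag{3}$$

**The fixed point.** We have $f'=\mathbb E[\tanh'Z+\frac12\tanh''Z]=\kappa$. By (1) and Cauchy–Schwarz, $\gamma=\mathbb E[ZM]<\sqrt{(\gamma^2+\gamma)f}$, which rearranges to $\gamma(1-f)<f$. Hence
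$$0<f'(\gamma)<1-f(\gamma)<f(\gamma)/\gamma .\tag{4}$$
So $f$ is increasing, and $f(\gamma)/\gamma$ decreases strictly from $f'(0)=1$ to $0$. For $\lambda>1$ the equation $\gamma=\lambda^2f(\gamma)$ therefore has a unique positive root $\gamma_\star=\lambda^2q$, which is continuous in $\lambda$. At $\gamma_\star$, the last inequality in (4) says that $\rho<1$.

**Lemma 2 (certificate).** *Let $s,p\in\mathbb R$. Let $G\sim N(0,1)$ be jointly Gaussian with $Z$, with $\operatorname{Cov}(G,Z)=\lambda p$. Put*
$$\xi_+=G+\lambda s(1-M)+2\lambda pM,\qquad \xi_-=G+\lambda p,\qquad R=(s-p)^2+p^2 .$$
*Then $\mathbb E[w\xi_\pm^2]\le(1-f(\gamma))(1+\lambda^2R)$.*

*Proof.* As functions of $Z$, $w'=-2wM$ and $(wM)'=w^2-2wM^2$. Gaussian integration by parts gives
$$\mathbb E[Gw]=-2\lambda p\beta,\qquad \mathbb E[GwM]=\lambda p(\kappa-2\beta),\qquad \mathbb E[G^2w]=\mathbb Ew-2\lambda^2p^2(\kappa-2\beta).$$
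Expanding the squares and using (3),
$$\mathbb E[w\xi_+^2]-\mathbb Ew=\lambda^2\big[-2p^2(\kappa-2\beta)-2sp\kappa+4p^2(\kappa-2\beta)+s^2\kappa+4p^2\beta\big]=\lambda^2\kappa R,$$
$$\mathbb E[w\xi_-^2]-\mathbb Ew=\lambda^2\big[-2p^2(\kappa-2\beta)-4p^2\beta+p^2(\kappa+\beta)\big]=\lambda^2(\beta-\kappa)p^2 .$$
Both are at most $\lambda^2(\kappa+\beta)R$. ∎

## 3. Building the noise around an approximate solution

The free energy and the AMP map are equivariant under sign changes of coordinates. So we take $x=\mathbf 1$ until Section 5.3.

**The times.** Given $\gamma_0>0$, put $q_{-1}=0$ and, for $j\ge0$,
$$q_j=f(\gamma_j),\qquad \gamma_{j+1}=\gamma_0+\lambda^2q_j,\qquad \sigma_j^2=\gamma_{j+1}-\gamma_j=\lambda^2(q_j-q_{j-1}).$$
The $\gamma_j$ increase strictly to a finite limit $\gamma_\infty$, which satisfies $\lambda^2f(\gamma_\infty)/\gamma_\infty=1-\gamma_0/\gamma_\infty$. Since $f(\gamma)/\gamma$ is strictly decreasing, $\gamma_\infty>\gamma_\star$, and hence $\gamma_\infty\to\gamma_\star$ as $\gamma_0\to0$. Given an accuracy $\tau\in(0,1]$, we can therefore fix $\gamma_0$ and then $k\ge1$, independently of $n$, so that
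$$\gamma_0\le\tau^2,\qquad\sigma_k\le\tau,\qquad|q_k-q|\le\tau .$$

**The solution.** Let $z,g_0,\dots,g_k$ be independent $N(0,I_n)$ vectors. Define
$$h^0=\gamma_0\mathbf 1+\sqrt{\gamma_0}\,z,\qquad h^{j+1}=h^j+\sigma_j^2\mathbf 1+\sigma_jg_j,\qquad m^j=\tanh h^j,\qquad m^{-1}=0 .$$
The $n$ coordinates of $(h^j)_j$ are i.i.d. copies of $(Z_{\gamma_j})_j$. By the law of large numbers, (2) and integration by parts,
$$\langle\mathbf 1,m^j\rangle\to q_j,\qquad\langle m^i,m^j\rangle\to q_{\min(i,j)},\qquad\langle g_i,m^j\rangle\to\sigma_i(1-q_j)1_{\{i<j\}}.\tag{5}$$

For $n>k$, the vectors $m^0,\dots,m^k$ are a.s. linearly independent, because each has a density given its predecessors. Let $e_0,\dots,e_k$ be their Gram–Schmidt orthonormalization for $\langle\cdot,\cdot\rangle$. Then $e_j$ depends only on $z,g_0,\dots,g_{j-1}$. By (5), the increments $m^j-m^{j-1}$ are asymptotically orthogonal, with norms tending to $\sigma_j/\lambda>0$. Hence
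$$\lambda m^j=\sum_{i\le j}\sigma_ie_i+o(1).\tag{6}$$

**The noise.** Let $P_j$ be the projection onto the orthogonal complement of $e_0,\dots,e_j$, with $P_{-1}=I$ and $P=P_k$. Take a further independent GOE matrix $W'$ and *define*
$$W=PW'P+\sum_{j=0}^k\Big[(P_jg_j)\otimes e_j+e_j\otimes(P_jg_j)+\sqrt2\,\langle g_j,e_j\rangle\,e_j\otimes e_j\Big].$$

**Lemma 3.** *$W$ is a GOE matrix, independent of $z$.*

*Proof.* Let $\mathcal F_j=\sigma(z,g_0,\dots,g_j)$. Let $W_j$ be $PW'P$ plus the summands of index greater than $j$. We show by downward induction that, given $\mathcal F_j$, the matrix $W_j$ has the law of $P_jW'P_j$. This is trivial for $j=k$, and the case $j=-1$ is the lemma.

Assume the claim for some $j\ge0$ and condition on $\mathcal F_{j-1}$. This fixes $e_j$ and $P_j$. So $W_j$ is independent of $g_j$ and has the law of $P_jW'P_j$. Take an orthonormal basis of the range of $P_{j-1}$ that starts with $e_j$. In this basis, the $j$-th summand supplies the missing first row and column. Its entries are independent, $N(0,2/n)$ on the diagonal and $N(0,1/n)$ off it. This proves the claim for $j-1$. ∎

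We may therefore use this $W$ in $Y=\lambda\mathbf 1\otimes\mathbf 1+W$. For $i\le j$ we have $\langle g_j,e_i\rangle\sim N(0,1/n)$. Hence
$$W=PW'P+T+T^\top+o(1),\qquad T=\sum_{j=0}^kg_j\otimes e_j .\tag{7}$$
For $0\le j\le k$ we have $Pm^j=0$, so (5)–(7) give
$$\begin{aligned}\lambda Ym^j&=\lambda^2q_j\mathbf 1+\sum_{i\le j}\sigma_ig_i+\lambda(1-q_j)\sum_{i<j}\sigma_ie_i+o(1)\\&=h^{j+1}-h^0+\lambda^2(1-q_j)m^{j-1}+o(1).\end{aligned}\tag{8}$$

From now on write $m=m^k$. By (8),
$$\nabla F(m)=h^0-(h^{k+1}-h^k)+\lambda^2(1-q_k)(m-m^{k-1})+o(1).$$
By the choice of $\gamma_0$ and $k$, whp
$$|m-m^{k-1}|\le C\tau,\qquad|\nabla F(m)|\le C\tau,\qquad|b(m)-\rho^2|\le C\tau.\tag{9}$$

## 4. The two-sided inequality

**Proposition 4.** *Fix $0<\tau\le\eta\le1$. Whp, for both signs and all $u\in(-1,1)^n$ with $|u-m|\le\eta$,*
$$\pm A(u)\preceq\rho D(u)+(\rho+C\eta)I .$$

*Proof.* Fix a sign. We must bound
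$$\Lambda=\sup_{u,v}\big\{\pm\langle v,A(u)v\rangle-\rho\langle v,D(u)v\rangle\big\},$$
where $u$ ranges over the given set and $|v|=1$.

**Step 1: comparison.** Let $g_{k+1}$ be a fresh $N(0,I_n)$ vector. Compare the processes $X_y=\langle y,W'y\rangle$ and $X'_y=2|y|\langle g_{k+1},y\rangle$. Their covariances are $\frac2n\langle y,y'\rangle^2$ and $\frac4n|y||y'|\langle y,y'\rangle$. Therefore
$$\mathbb E(X'_y-X'_{y'})^2-\mathbb E(X_y-X_{y'})^2=\tfrac2n\big(|y|^2-|y'|^2\big)^2+\tfrac4n\big(|y||y'|-\langle y,y'\rangle\big)^2\ge0 .$$

Substitute (7) into $\Lambda$ and condition on $z,g_0,\dots,g_k$. Apart from the $o(1)$ error, the only random term is $\pm\lambda X_{Pv}$. By (T2), replacing it by $\pm\lambda X'_{Pv}$ does not decrease the conditional mean of the supremum. Both suprema have conditional variance $O(1/n)$, so each is within $o(1)$ of its conditional mean. Also $Pg_{k+1}=g_{k+1}+o(1)$. Thus
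$$\Lambda\le\sup_{u,v}\Big\{\pm\big[2\lambda\langle v,G\rangle+\lambda^2s^2+2\lambda^2\langle v,u\rangle^2\big]-\rho\langle v,D(u)v\rangle\Big\}+o(1),\tag{10}$$
where $s=\langle v,\mathbf 1\rangle$ and
$$G=\sum_{j=0}^{k+1}a_jg_j,\qquad a_j=\langle v,e_j\rangle\ \ (j\le k),\qquad a_{k+1}=|Pv| .$$
Note that $\sum_ja_j^2=1$ and $|s|\le1$.

**Step 2: completing the square.** Put $p=\lambda^{-1}\sum_{j<k}\sigma_ja_j$. By Cauchy–Schwarz, $p^2\le q_{k-1}\le1$. By (6), $p=\langle v,m^{k-1}\rangle+o(1)$. So by (9), whp both $\langle v,m\rangle$ and $\langle v,u\rangle$ equal $p+O(\eta)$, uniformly in $u$ and $v$.

As in Lemma 2, set
$$\xi_+=G+\lambda s(\mathbf 1-m)+2\lambda pm,\qquad\xi_-=G+\lambda p\mathbf 1,\qquad R=(s-p)^2+p^2\le5 .$$
We have the identities
$$s^2+2p^2=2s(s-p)+4p^2-R,\qquad-(s^2+2p^2)=-2ps-R .$$
They show that the expression in braces in (10) equals
$$\pm2\lambda\langle v,\xi_\pm\rangle-\rho\langle v,D(u)v\rangle-\lambda^2R+O(\eta).$$
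By the AM–GM inequality in each coordinate, this is at most
$$\frac{\lambda^2}\rho\big\langle\mathbf 1-u^2,\xi_\pm^2\big\rangle-\lambda^2R+O(\eta).\tag{11}$$

**Step 3: the law of large numbers.** By Cauchy–Schwarz,
$$\langle\mathbf 1-u^2,\xi_\pm^2\rangle\le\langle\mathbf 1-m^2,\xi_\pm^2\rangle+2\eta\,\langle\mathbf 1,\xi_\pm^4\rangle^{1/2}.$$
The two inner products on the right are polynomials in $(a,s)$. Their finitely many coefficients are averages of $n$ i.i.d. integrable variables. So they converge, uniformly over bounded $(a,s)$, to their expectations computed with $(a,s)$ held fixed.

For fixed $(a,s)$, each coordinate of $G$ is $N(0,1)$ and has covariance $\lambda p$ with the same coordinate of $h^k$. Lemma 2 therefore bounds the first expectation by $(1-q_k)(1+\lambda^2R)$. The second expectation is at most $C$, whatever the value of $k$. Since $\lambda^2(1-q_k)=\rho^2+O(\eta)$, whp (11) is at most
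$$\rho(1+\lambda^2R)-\lambda^2R+O(\eta)\le\rho+O(\eta)$$
for all $u$ and $v$. The last step uses $\rho<1$. ∎

## 5. Proof of Theorem 1

We first choose $\eta$ small in terms of $\lambda,t,r$, and set $\varepsilon=\eta^2/4$. We then take any sufficiently small $\tau\le\eta$. Sections 5.1 and 5.2 are deterministic, on the event where (9) and Proposition 4 hold.

### 5.1 Existence, convexity and uniqueness

If $u\in(-1,1)^n$ and $|u-m|\le\eta$, then $b(u)=\rho^2+O(\eta)$. For small $\eta$, Proposition 4 gives
$$\nabla^2F(u)\succeq(1-\rho)D(u)+(\rho^2-\rho-C\eta)I\succeq\big((1-\rho)^2-C\eta\big)I\succ tI .\tag{12}$$

Extend $F$ continuously to the closed cube. Let $m_\star$ minimize it over $\{u\in[-1,1]^n:|u-m|\le\eta\}$. By (12),
$$0\ge F(m_\star)-F(m)\ge-|\nabla F(m)|\,|m_\star-m|+\tfrac t2|m_\star-m|^2 .$$
Hence, for small $\tau$,
$$|m_\star-m|\le C\tau/t<\eta/2 .\tag{13}$$
No coordinate of $m_\star$ equals $\pm1$. Otherwise the derivative of $F$ from $m_\star$ towards $m$ would be $-\infty$, because $\mathsf h$ has infinite slope at $\pm1$. So $m_\star$ is an interior local minimizer, and hence a critical point. Now (12) and (13) give (b).

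For uniqueness, suppose that $m_\star$ and a critical point $u$ both satisfy the inequality in (a), with $\iota\le\varepsilon^2/8$. Then
$$|u-m_\star|^2|u+m_\star|^2=(|u|^2+|m_\star|^2)^2-4\langle u,m_\star\rangle^2\le2\|u\otimes u-m_\star\otimes m_\star\|_F^2<8\iota\le\varepsilon^2 .$$
So one of $\pm u$ lies in the ball of part (b). It is a critical point because $F$ is even, and so it equals $m_\star$ by strict convexity.

### 5.2 Stability

Write $A,D,b$ for the values at $m_\star$. The Jacobian of $T_{\rm AMP}$ at $(m_\star,m_\star)$ is
$$\begin{pmatrix}D^{-1}A&-bD^{-1}\\ I&0\end{pmatrix}.$$
An eigenvector with eigenvalue $\mu$ has the form $(\mu v,v)$, where $v\in\mathbb C^n$ is nonzero and $\mu^2Dv-\mu Av+bv=0$. Normalize so that $v^*v=1$, and put $d=v^*Dv\ge1$ and $a=v^*Av\in\mathbb R$. Then
$$d\mu^2-a\mu+b=0,\qquad|a|\le\rho d+\rho+C\eta,$$
where the bound is Proposition 4 with both signs.

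If $\mu$ is not real, the other root is $\bar\mu$. So $|\mu|^2=b/d\le\rho^2+C\eta<r^2$ for small $\eta$.

If $\mu$ is real and $y=|\mu|\ge r$, then $|a|=dy+b/y$. So $d(y-\rho)+b/y-\rho\le C\eta$. Using $d\ge1$ and $b\ge\rho^2-C\eta$, we get
$$\frac{(r-\rho)^2}r\le\frac{(y-\rho)^2}y\le C\eta .$$
This is false for small $\eta$, which proves (c).

### 5.3 Bayes optimality

It remains to prove the inequality in (a). To restore the signal, draw an independent uniform $x$. Multiply all our vectors by $\operatorname{diag}(x)$ and conjugate all our matrices by it. The conclusions of Sections 5.1 and 5.2 are preserved, as is the relation between $\lambda Ym^j$ and $h^{j+1}$ in (8).

By Lemma 3, $(x,Y)$ has the correct law. Moreover $S:=h^0$ has the form $\gamma_0x+\sqrt{\gamma_0}\,z'$, where $z'$ is standard Gaussian and independent of $(x,W)$.

Run the recursion (8) for $h^{j+1}$ from $h^0=S$, without its error terms. This produces a function $\tilde m\in[-1,1]^n$ of $(Y,S)$. By (T1) and induction on $j$, we have $\tilde m=m+o(1)$. So by (5) and bounded convergence,
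$$\mathbb E\|\tilde m\otimes\tilde m-x\otimes x\|_F^2\to1-q_k^2 .\tag{14}$$

We now show that $S$ barely lowers the Bayes risk. Let $\mathcal R(\nu)$ and $\mathcal R_S(\nu)$ be the Bayes risks for $x\otimes x$, given $Y_\nu=\sqrt\nu\,x\otimes x+W$ and given $(Y_\nu,S)$ respectively. Both are nonincreasing in $\nu$, and $\mathcal R_S\le\mathcal R$. Apply (T3) to $(x_ix_j/\sqrt n)_{i<j}$, with and without conditioning on $S$:
$$\frac n4\int_0^\nu(\mathcal R-\mathcal R_S)=I(x;Y_\nu)-I(x;Y_\nu\mid S)=I(S;Y_\nu)\le I(S;x)\le\frac{n\gamma_0}2\le\frac{n\tau^2}2 .$$
Restricting the integral to $[\lambda^2,\lambda^2+\tau]$ gives
$$\mathcal R_S(\lambda^2)\ge\mathcal R(\lambda^2+\tau)-2\tau .$$
Write $\omega(\tau)$ for quantities that tend to 0 with $\tau$ and do not depend on $n$. By (T4) and the continuity of $q$ in $\lambda$,
$$\liminf_n\mathcal R_S(\lambda^2)\ge1-q^2-\omega(\tau).$$

The risk of any function of $(Y,S)$ equals $\mathcal R_S(\lambda^2)$ plus its mean square distance from $\mathbb E[x\otimes x\mid Y,S]$. By (T4) and (14), this distance is at most $\omega(\tau)+o(1)$ for both $\widehat X$ and $\tilde m\otimes\tilde m$. Hence
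$$\limsup_n\mathbb E\|m\otimes m-\widehat X\|_F^2\le\omega(\tau).$$

By (13), whp $\|m_\star\otimes m_\star-m\otimes m\|_F\le2|m_\star-m|<\sqrt\iota/2$ once $\tau$ is small. By Markov's inequality, the conclusion of Theorem 1 therefore fails with probability at most $4\omega(\tau)/\iota+o(1)$. That conclusion is a statement about $Y$ alone, and $\varepsilon$ does not depend on $\tau$. Letting $\tau\to0$ completes the proof. ∎

## 6. A by-product: convergence of AMP at fixed $n$

This section is not needed for Theorem 1. Part (c) does not control the size of the basin of attraction. Convergence of AMP at fixed $n$ was proved in [1] for large $\lambda$ and conjectured there for all $\lambda>1$. Proposition 4 supplies the missing control.

**Theorem 5.** *For every $\lambda>1$ there are $\delta>0$ and $\alpha<1$ such that whp the following holds. If $u^{-1},u^0\in[-1,1]^n$ are within distance $\delta$ of $m_\star$, then the iterates $(u^{j+1},u^j)=T_{\rm AMP}(u^j,u^{j-1})$ satisfy $|u^j-m_\star|\le C\alpha^j$ for all $j\ge0$.*

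*Proof.* Keep $A=A(m_\star)$ and $b=b(m_\star)$, and assume (T1). For $d\ge1$ we have $\rho(d+1)\le\frac{2\rho}{1+\rho^2}(d+\rho^2)$. So for small $\eta$, Proposition 4 gives a constant $\theta=\theta(\lambda)<1$ such that $b\le\theta$ and
$$\pm A\preceq\theta\,(D(u)+bI)\qquad\text{whenever }|u-m_\star|\le\eta/2 .\tag{15}$$

Define $\Psi$ on $(-1,1)^n$ by $\Psi(m_\star)=0$ and
$$\nabla\Psi(u)=\operatorname{arctanh}u-\operatorname{arctanh}m_\star+b\,(u-m_\star).$$
Put $E(u)=\langle u-m_\star,\nabla\Psi(u)\rangle$. Since $\nabla^2\Psi(u)=D(u)+bI$, we have $\frac12|u-m_\star|^2\le\Psi(u)\le E(u)$ and $|u-m_\star|^2\le E(u)$.

Let $u=m_\star+y$ and $u'=m_\star+y'$ lie in $(-1,1)^n$, with $|y|,|y'|\le\eta/4$. Let $\bar u_i$ be the point of least modulus in the interval spanned by $m_{\star,i},u_i,u_i'$. Then $|\bar u-m_\star|\le\eta/2$, and $N:=D(\bar u)+bI\preceq\nabla^2\Psi$ on both segments $[m_\star,u]$ and $[m_\star,u']$. By (15) and Taylor's formula,
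$$|\langle y,Ay'\rangle|\le\tfrac\theta2\big(\langle y,Ny\rangle+\langle y',Ny'\rangle\big)\le\theta\min\Big\{\Psi(u)+\Psi(u'),\ \frac{E(u)+E(u')}2\Big\}.\tag{16}$$

Write $y_j=u^j-m_\star$, $\Delta_j=u^{j+1}-u^{j-1}$, $\Psi_j=\Psi(u^j)$ and $E_j=E(u^j)$. Subtracting the fixed point equation from the AMP recursion gives
$$\nabla\Psi(u^{j+1})=Ay_j+b\Delta_j+\zeta_j,\qquad\zeta_j=\lambda^2\big(2\langle m_\star,y_j\rangle y_{j-1}+|y_j|^2u^{j-1}\big).\tag{17}$$
Equivalently, $\operatorname{arctanh}u^{j+1}-\operatorname{arctanh}m_\star=Ay_j-by_{j-1}+\zeta_j$. Since $\tanh$ is 1-Lipschitz,
$$|\zeta_j|+E_{j+1}\le C\big(|y_j|^2+|y_{j-1}|^2\big).\tag{18}$$

We use the Lyapunov function for parallel dynamics of Marcus and Westervelt [16]:
$$L_j=\Psi_j+\Psi_{j-1}-\langle y_j,Ay_{j-1}\rangle .$$
Let $j\ge2$ and suppose that $|y_{j-1}|,|y_j|,|y_{j+1}|\le\eta/4$. By (16), for $i=j$ and $i=j+1$,
$$c\big(|y_i|^2+|y_{i-1}|^2\big)\le L_i\le2(E_i+E_{i-1}).\tag{19}$$
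The function $\Psi$ is $(1+b)$-strongly convex, so (17) gives
$$L_{j+1}-L_j=\Psi_{j+1}-\Psi_{j-1}-\langle\Delta_j,Ay_j\rangle\le-\tfrac{1-b}2|\Delta_j|^2+\langle\Delta_j,\zeta_j\rangle\le-c|\Delta_j|^2+C|\zeta_j|^2 .$$
Pairing (17) with $y_{j+1}$ and using (16),
$$E_{j+1}\le\tfrac\theta2(E_{j+1}+E_j)+\tfrac{1-\theta}2E_{j+1}+C\big(|\Delta_j|^2+|\zeta_j|^2\big),$$
that is,
$$E_{j+1}\le\theta E_j+C\big(|\Delta_j|^2+|\zeta_j|^2\big).\tag{20}$$

Put $V_j=L_j+c_1E_j$, with $c_1>0$ a small constant. Then
$$V_{j+1}\le V_j-c\big(E_j+|\Delta_j|^2\big)+C|\zeta_j|^2 .$$
By (19) and (20), also $V_{j+1}\le C(E_j+|\Delta_j|^2+|\zeta_j|^2)$. By (18) and (19), $|\zeta_j|\le CV_j$. Together these give
$$(1+c)V_{j+1}\le V_j+CV_j^2 .$$

Now suppose that $|y_{j-1}|,|y_j|\le\eta/4$ and that $V_j$ is below a small constant. Then (18) and the case $i=j$ of (19) give $|y_{j+1}|\le\eta/4$. The last display then gives $V_{j+1}\le\alpha^2V_j$ for a constant $\alpha<1$. For small $\delta$, these hypotheses hold at $j=2$, by (18) and (19). Induction finishes the proof. ∎

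**Consequence.** Consider an AMP trajectory computed from $Y$. Suppose that, after a global choice of sign, $\langle u^j,x\rangle\to q$ and $|u^j|^2\to q$ in probability, as $n\to\infty$ and then $j\to\infty$. This is the state evolution of spectrally initialized AMP [4].

By (T4) and Pythagoras, $u^j\otimes u^j$ then approaches $\widehat X$. By (a) and the last display of Section 5.1, $u^j$ approaches $\pm m_\star$. Consecutive iterates have the same sign, because both have overlap close to $q$ with $x$. So Theorem 5 applies: for every $\lambda>1$, whp the trajectory converges geometrically at fixed $n$ to $m_\star$ or $-m_\star$.
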